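\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Attaining the optimal rate in Hilbert's lemniscate theorem\\ using corrected Faber polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By iterating the two-step filtering procedure behind Faber rational functions, we construct polynomials that imitate the powers of the exterior conformal map of an arbitrary planar continuum, with absolute error constants. It follows that every continuum is surrounded by a lemniscate of degree $n$ on which its Green function is less than $12/n$. The order $1/n$ is optimal, and it also holds for finite unions of continua. The same construction shows that every model of an Eremenko--Lyubich function is approximated by an entire function, with no quasiconformal change of variable.
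\end{abstract}

\section{Introduction}\label{sec:intro}
The rate at which a compact set $K\subset\C$ can be approximated from the outside by lemniscates is measured by~\cite{And00,And18}
\begin{equation}\label{eq:sn}
s_n(K)=\inf\bigl\{s>0:\ K\subset\{|p|\le 1\}\subset\{g\le s\}\ \text{for some } p\in\mathcal P_n\bigr\},\qquad n\ge 1,
\end{equation}
where $\mathcal P_n$ is the set of polynomials of degree at most $n$ and $g$ is the Green function of $\Omega=\C\setminus K$ with pole at infinity, extended by zero to $K$. We always take $\Omega$ to be connected, since filling the holes of $K$ does not change the supremum of a polynomial. Hilbert's lemniscate theorem~\cite{Hilbert,Walsh} says that $s_n(K)\to0$. In this paper, we find the exact worst-case order of $s_n(K)$ when
\begin{itemize}
\item[(A1)] $K$ is a continuum, i.e., a compact connected set with more than one point.
\end{itemize}
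No regularity of $\partial K$ is assumed. Section~\ref{sec:other} treats two further situations: (A2) $K$ is a finite union of disjoint continua, and (A3) $\Omega$ is a union of unbounded simply connected domains, in which case entire functions take the place of polynomials.

Hilbert's theorem is used to transfer polynomial inequalities from the disk to other sets~\cite{NT}, to prove theorems on polynomial approximation~\cite{Walsh}, and to construct Julia sets of prescribed shape~\cite{LY}. The problem of making it quantitative goes back to Dolzhenko (see~\cite{And00,Kos}). For sets satisfying (A1) or (A2), an estimate of Siciak for Fekete polynomials~\cite{Siciak} gives $s_n(K)=\mathcal O(\log n/n)$; see also~\cite{And00,Kos}. Andrievskii~\cite{And18} proved that $s_n(K)=\mathcal O(1/n)$ if every component of $K$ is a closed quasidisk. Without a regularity assumption, the best bound that we know of is also due to Andrievskii~\cite[Thm.~1]{And18}:
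\begin{equation}\label{eq:previous}
s_n(K)=\mathcal O\!\left(\frac{(\log\log n)^2}{n}\right).
\end{equation}
These results leave open whether a rough boundary can force a rate slower than $1/n$. We show that it cannot.

\subsection{Filtering a power of a conformal map}
Let $K$ satisfy (A1), and let $\Phi:\Omega\to\{|w|>1\}$ be the conformal map with $\Phi(z)/z$ tending to a positive limit at infinity. We write $\Psi=\Phi^{-1}$ and note that $g=\log|\Phi|$. If $\Phi^n$ were a polynomial, then its lemniscates would be exactly the level curves of $g$. One therefore looks for a polynomial that is close to $\Phi^n$.

We take our strategy from Rubin, Townsend, and Wilber~\cite{RTW}, who follow Ganelius~\cite{Ga} in bounding Zolotarev numbers. They filter a power of a conformal map through a Cauchy integral, show that the result stays close to that power, and deduce where its zeros are. A second Cauchy integral, over an outer contour, then produces a rational function. Their estimates depend on the total rotation of the boundary, which is infinite or undefined for a general continuum. We modify both filters so that their norms do not depend on the geometry. Applying one after the other then reduces the error by a fixed factor, and we repeat the pair until no error is left.

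\subsection{Main Theorem}
The construction gives the following result.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $K\subset\C$ be a continuum with connected complement $\Omega$, and let $n\ge1$. There is a polynomial $p_n$ of degree $n$ such that
\begin{equation}\label{eq:main}
|p_n|\le 15e^5\ \text{ on } K,\qquad |p_n-\Phi^n|\le 16e^5\,|\Phi|^{n/2}\ \text{ on }\Omega,
\end{equation}
and such that the lemniscate $\{|p_n|=520e^5\}$ is an analytic Jordan curve that surrounds $K$ and lies in $\{0<g<12/n\}$. In particular,
\[
s_n(K)\le \frac{12}{n}.
\]
\end{theorem}

Together with the example of an interval (see Section~\ref{sec:simple}), this shows that
\[
\frac{\log 2}{n}\le\sup_K s_n(K)\le\frac{12}{n},\qquad n\ge1,
\]
where the supremum is over all continua. We have not tried to optimize the constant $12$.

The second inequality in~\eqref{eq:main} is the essential one. A polynomial can have the leading coefficient of $\Phi^n$, be bounded on $K$, and still vanish at a point where $g$ is much larger than $1/n$. To locate a lemniscate, one needs a lower bound at every point of a level curve. The same inequality shows that $p_n$ differs from the $n$th Faber polynomial only in its terms of degree at most $n/2$, so we call $p_n$ a \emph{corrected Faber polynomial}.

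If $\partial K$ is a Jordan curve, then Theorem~\ref{thm:main} also gives a rate in the Hausdorff metric. The arcs $\{\Psi(rw):1\le r\le e^{12/n}\}$ with $|w|=1$ cover the lemniscate, and each of them meets it. The Hausdorff distance from $\partial K$ to the lemniscate is therefore at most $\max\{|\Psi(rw)-\Psi(w)|:|w|=1,\ 1\le r\le e^{12/n}\}$.

In case (A2), we replace~\eqref{eq:previous} by $\mathcal O(1/n)$ (Theorem~\ref{thm:finite}). In case (A3), we obtain a form of Bishop's theorem on models for the Eremenko--Lyubich class~\cite{Bishop} in which no quasiconformal map appears (Theorem~\ref{thm:tracts}).

\subsection{Half-plane coordinates}\label{sec:coords}
To treat polynomials and entire functions together, we work in the following setting. Let $\HH=\{\sigma:\Re\sigma>0\}$, and let $\D$ and $\T$ be the unit disk and the unit circle.

\begin{definition}\label{def:coords}
A nonempty open set $\Omega\subset\C$ with components $\Omega_j$ has \emph{half-plane coordinates} if there are holomorphic covering maps $\psi_j:\HH\to\Omega_j$ such that:
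\begin{itemize}
\item[(i)] each $\psi_j$ is either one-to-one, or identifies exactly those points that differ by an integer multiple of $iT_j$, for some $T_j>0$;
\item[(ii)] the function $u$ given by $u(\psi_j(\sigma))=\Re\sigma$, and by $u=0$ off $\Omega$, is continuous on $\C$.
\end{itemize}
\end{definition}

The function $u$ is subharmonic on $\C$, because it is continuous, nonnegative, and harmonic where it is positive. In case (A1), every real number $m>0$ gives half-plane coordinates
\begin{equation}\label{eq:coordsA1}
\psi(\sigma)=\Psi(e^{\sigma/m}),\qquad T=2\pi m,\qquad u=mg.
\end{equation}
We set $I_j=\mathbb R$ if $\psi_j$ is one-to-one and $I_j=[0,T_j)$ otherwise. We also use the notation
\[
a=\frac52,\qquad \Lambda=\frac{\pi e}{2}<4.27,\qquad \Omega(\alpha,\beta)=\{\alpha<u<\beta\},\qquad \|k\|=\sup_{\Omega(0,a)}|k|.
\]

\subsection{Paper summary}
Section~\ref{sec:simple} explains what the ordinary Faber polynomials give and proves the lower bound. In Section~\ref{sec:construct}, we build the two filters and iterate them. Theorem~\ref{thm:main} is proved in Section~\ref{sec:locate}, and cases (A2) and (A3) are covered in Section~\ref{sec:other}. Section~\ref{sec:apps} contains two applications.

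\section{When the Faber polynomials are bounded}\label{sec:simple}
The $n$th Faber polynomial of a continuum $K$ is
\[
F_n(z)=\frac1{2\pi i}\int_\gamma\frac{\Phi^n(\zeta)\,d\zeta}{\zeta-z},
\]
where $\gamma$ is a positively oriented curve surrounding $K$ and $z$. Let $N_n=\max_K|F_n|$. Since $F_n-\Phi^n$ vanishes at infinity, the maximum principle gives $|F_n-\Phi^n|\le1+N_n$ on $\Omega$ (compare~\cite[Sec.~3.1]{RTW}). Hence $|F_n|>N_n$ wherever $e^{ng}>1+2N_n$, and
\begin{equation}\label{eq:faber}
s_n(K)\le\frac{\log(1+2N_n)}{n}.
\end{equation}
If $\partial K$ is a Jordan curve of finite total rotation, then $N_n$ is bounded~\cite{KP}, and~\eqref{eq:faber} recovers the known rate $\mathcal O(1/n)$ for such sets. However, there is a quasidisk with $N_n>n^\alpha$ for some $\alpha>0$ and infinitely many $n$~\cite[Thm.~2]{Gaier}. For that set,~\eqref{eq:faber} loses a factor of $\log n$, so the Faber polynomials must be corrected.

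The order $1/n$ cannot be improved, even for $K=[-1,1]$. Here $\Phi(z)=z+\sqrt{z^2-1}$. Suppose that $p(z)=cz^d+\cdots$, with $c\neq0$ and $1\le d\le n$, satisfies the inclusions in~\eqref{eq:sn}. Then $\Phi^d/p$ is holomorphic in $\{g>s\}\cup\{\infty\}$ and has modulus at most $e^{ds}$ on the boundary, so $2^d/|c|\le e^{ds}$. Chebyshev's theorem gives $|c|\le2^{d-1}$. Therefore $e^{ds}\ge2$, and $s_n([-1,1])\ge(\log2)/n$.

\section{Constructing corrected Faber polynomials}\label{sec:construct}
Throughout this section, $\Omega$ has half-plane coordinates and $k$ is a bounded holomorphic function on $\Omega(0,2a)$. The example to keep in mind is $k=\Phi^n$. We seek a holomorphic function $h$ on $\Omega$, of size $\mathcal O(e^u)$, such that $k+h$ extends holomorphically across $\C\setminus\Omega$.

As in~\cite{Ga,RTW}, there are two steps: (1) replacing $k$ by a function $R$ that is holomorphic in $\{u<2a\}$, and (2) replacing the error $R-k$ by a function that is holomorphic in all of $\Omega$. The first step costs an absolute constant, and the second gains a factor of $e^{-a}$. Other ways of modifying Faber polynomials can be found in~\cite{And17,MRW,Widom}.

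\subsection{Step 1: Constructing a function that is holomorphic inside a level curve}
Let $D$ be a component of $\{u<2a\}$. It is not the whole plane, and it is simply connected by the maximum principle for $u$. Let $\varphi:D\to\D$ be a Riemann map and let $S=\{0<\Re\sigma<2a\}$. Each set $\psi_j(S)$ is connected, so it lies in a single component of $\{u<2a\}$. We define
\[
J=\{j:\psi_j(S)\subset D\},\qquad \zeta_j=\varphi\circ\psi_j:S\to\D,\quad j\in J.
\]

Since $u$ is continuous, the boundary $\partial D\subset\C$ is the union of the analytic curves $\psi_j(2a+iI_j)$ with $j\in J$. Near each boundary point, $D$ occupies exactly one side of the curve. By the reflection principle, $\varphi$ extends conformally across these curves and maps $\partial D$ one-to-one into $\T$~\cite[Ch.~6, Sec.~1]{Ahlfors}. Moreover, $\varphi(\partial D)$ has full measure in $\T$. Indeed, the univalent function $\varphi^{-1}$ has a finite radial limit $z$ at almost every $\zeta\in\T$~\cite[Thm.~3.16]{Duren}, and then $z\in\partial D$ and $\varphi(z)=\zeta$. Thus the maps $y\mapsto\zeta_j(2a+iy)$, $y\in I_j$, parameterize almost all of $\T$ exactly once, in the positive direction.

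The next lemma plays the role that the total rotation plays in~\cite{RTW}. It is a Carleson measure estimate for a level curve, in the spirit of the Hayman--Wu theorem~\cite{HW}. The exponential weight in the proof comes from Uchiyama's lemma (see~\cite{PTW}). The Riemann map of a sublevel set of $u$ is also central to Bishop's construction~\cite{Bishop}.

\begin{lemma}\label{lem:carleson}
For every polynomial $q$, we have
\[
\sum_{j\in J}\int_{I_j}|q(\zeta_j(a+iy))|\,|\zeta_j'(a+iy)|\,dy\le\Lambda\int_\T|q(\zeta)|\,|d\zeta|.
\]
\end{lemma}

\begin{proof}
Consider the continuous function
\[
w=|q|\exp\left(\frac{\max\{u\circ\varphi^{-1},a\}}{a}-2\right)\quad\text{on }\D.
\]
It satisfies $0\le w\le|q|$, and it is subharmonic because its logarithm is. Let $\mu=\Delta w/(2\pi)$ be its Riesz measure. Applying Jensen's formula on the circle $|\zeta|=r$ and letting $r\to1$ gives
\begin{equation}\label{eq:jensen}
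\int_\D\log\frac1{|\zeta|}\,d\mu(\zeta)\le\frac1{2\pi}\int_\T|q|\,|d\zeta|.
\end{equation}
In the local conformal coordinate $\sigma=x+iy$, we have
\[
w\circ\zeta_j=e^{-1}\,|q\circ\zeta_j|\,\exp\bigl(\max\{x-a,0\}/a\bigr).
\]
Away from the zeros of $q$, this function is smooth on each side of the line $x=a$, and its $x$-derivative jumps by $|q\circ\zeta_j|/(ea)$ across the line. So the part of $\mu$ on the curve $\zeta_j(a+iI_j)$ is at least $|q\circ\zeta_j|\,dy/(2\pi ea)$. These curves are disjoint and $\mu$ is positive. Hence~\eqref{eq:jensen} yields
\begin{equation}\label{eq:weighted}
\sum_{j\in J}\int_{I_j}|q(\zeta_j(a+iy))|\log\frac1{|\zeta_j(a+iy)|}\,dy\le ea\int_\T|q|\,|d\zeta|.
\end{equation}

The map $\xi\mapsto a+iy+(4a/\pi)\arctan\xi$ takes $\D$ conformally onto $S$. By the Schwarz--Pick lemma for its composition with $\zeta_j$,
\[
|\zeta_j'(a+iy)|\le\frac{\pi}{4a}\bigl(1-|\zeta_j(a+iy)|^2\bigr)\le\frac{\pi}{2a}\log\frac1{|\zeta_j(a+iy)|}.
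\]
Combining this with~\eqref{eq:weighted} proves the lemma.
\end{proof}

On $\T$, the Cauchy integral of a bounded function need not be bounded. We therefore filter $k$ by taking the nearest bounded holomorphic function instead, using the duality argument familiar from Carleson's work on the corona problem~\cite{Carleson}. The fact that we need is that for each $k^*\in L^\infty(\T)$,
\begin{equation}\label{eq:duality}
\min_{R^*\in H^\infty(\D)}\|k^*-R^*\|_{L^\infty(\T)}=\sup\left\{\left|\int_\T k^*q\,d\zeta\right|:\ q\text{ a polynomial},\ \int_\T|q|\,|d\zeta|\le1\right\},
\end{equation}
and that the minimum is attained~\cite[Ch.~IV, Sec.~1]{Garnett}.

\begin{lemma}\label{lem:step1}
Let $k$ be bounded and holomorphic on $\Omega(0,2a)$. There is a bounded holomorphic function $R$ on $\{u<2a\}$ such that
\[
|R|\le(\Lambda+3)\|k\|\ \text{ on }\{u\le a\},\qquad |R-k|\le(\Lambda+2)\|k\|\ \text{ on }\Omega(a,2a).
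\]
\end{lemma}

\begin{proof}
Fix a component $D$ as above. By Fatou's theorem, each $k\circ\psi_j$ has nontangential limits almost everywhere on $\Re\sigma=2a$. Through the maps $\zeta_j$, these limits define a function $k^*\in L^\infty(\T)$. For a polynomial $q$, we have
\[
\int_\T k^*q\,d\zeta=\sum_{j\in J}\int_{2a+iI_j}k(\psi_j(\sigma))\,q(\zeta_j(\sigma))\,\zeta_j'(\sigma)\,d\sigma.
\]
We move each path of integration to $a+iI_j$ by applying Cauchy's theorem on rectangles. One side of a rectangle may lie on $\Re\sigma=2a$, by dominated convergence. If $\psi_j$ is periodic, then the two horizontal sides cancel. If $\psi_j$ is one-to-one, then $\iint_S|\zeta_j'|^2\,dx\,dy\le\pi$. In that case $\int_a^{2a}|\zeta_j'(x+iy)|\,dx\to0$ along some sequences $y\to\pm\infty$, and the horizontal sides vanish in the limit. Since $|k|\le\|k\|$ on $\{u=a\}$, Lemma~\ref{lem:carleson} gives
\[
\left|\int_\T k^*q\,d\zeta\right|\le\Lambda\|k\|\int_\T|q|\,|d\zeta|.
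\]
Let $R^*$ attain the minimum in~\eqref{eq:duality} and put $R=R^*\circ\varphi$ on $D$. Doing this in every component defines a holomorphic function $R$ on $\{u<2a\}$ with $|R|\le\sup|k|+\Lambda\|k\|$.

Let $v=R-k$ and $\rho=\sup_{\{u\le a\}}|R|$. Each $v\circ\psi_j$ is bounded on $S$. Almost everywhere, its boundary values have modulus at most $\rho+\|k\|$ on the left edge of $S$ and at most $\Lambda\|k\|$ on the right edge. Seen from the center line, each edge has harmonic measure $1/2$, so
\begin{equation}\label{eq:center}
\sup_{\{u=a\}}|v|\le\tfrac12\bigl(\rho+(\Lambda+1)\|k\|\bigr).
\end{equation}
The maximum principle holds for bounded holomorphic functions on any proper open subset of $\C$, bounded or not. Applied to $R$ on $\{u<a\}$, it gives
\[
\rho=\sup_{\{u=a\}}|R|\le\|k\|+\tfrac12\bigl(\rho+(\Lambda+1)\|k\|\bigr).
\]
As $\rho$ is finite, we find that $\rho\le(\Lambda+3)\|k\|$. The right side of~\eqref{eq:center} is then at most $(\Lambda+2)\|k\|$. The maximum principle in the strip $a<\Re\sigma<2a$ extends this bound on $v$ to $\Omega(a,2a)$.
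\end{proof}

\subsection{Step 2: Constructing a function that is holomorphic in $\Omega$}
The error $R-k$ is defined only on $\Omega(0,2a)$. We filter it with a Cauchy integral in the variable $\sigma$, using the kernel
\[
W(s)=\frac{2a\,e^{s}}{s(s+2a)}
\]
in place of $1/s$. The factor $e^s$ allows the result to grow like $e^u$ outside the contour, and in exchange it makes the integral small inside the contour. On the line $\Re s=-a$, the modulus of $W$ is a multiple of a Poisson kernel. This device is a half-plane version of the one used by Babenko~\cite{Babenko} for best approximation on a disk.

\begin{lemma}\label{lem:step2}
Let $v$ be bounded and holomorphic on $\Omega(0,2a)$. There is a holomorphic function $h$ on $\Omega$ such that
\[
\|h-v\|\le e^{-a}\sup_{\Omega(a,2a)}|v|,\qquad |h|\le2e^u\sup_{\Omega(0,2a)}|v|\ \text{ on }\Omega.
\]
\end{lemma}

\begin{proof}
Fix $j$ and let $V=v\circ\psi_j$. For $0<c<2a$ and $\sigma\in\HH$ with $\Re\sigma\ne c$, define
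\[
\mathcal C_c(\sigma)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}V(\xi)\,W(\sigma-\xi)\,d\xi.
\]
The integrand is $\mathcal O(|\Im\xi|^{-2})$. Since $\Re(\sigma-\xi)>-2a$, its only singularity in the strip $S$ is $\xi=\sigma$. By Cauchy's theorem, $\mathcal C_c(\sigma)$ does not depend on $c$ as long as $c<\Re\sigma$. These values define a holomorphic function $H$ on $\HH$. Moving the contour past $\sigma$, where the residue is $-V(\sigma)$, we obtain
\[
\mathcal C_c(\sigma)=H(\sigma)-V(\sigma),\qquad 0<\Re\sigma<c<2a.
\]

If $0<\Re\sigma<a$, we choose $c=\Re\sigma+a$ and find that
\[
|H(\sigma)-V(\sigma)|\le\sup_{\Omega(a,2a)}|v|\cdot\frac1{2\pi}\int_{-\infty}^\infty\frac{2ae^{-a}\,dt}{a^2+t^2}=e^{-a}\sup_{\Omega(a,2a)}|v|.
\]
In particular, $|H(\sigma)|\le2\sup|v|$ for these $\sigma$. If $\Re\sigma\ge a$, we choose $c=a/2$ and find that
\[
|H(\sigma)|\le\sup|v|\cdot\frac{e^{\Re\sigma}}{2\pi}\int_{-\infty}^\infty\frac{2a\,dt}{(a/2)^2+t^2}=2e^{\Re\sigma}\sup|v|.
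\]
Finally, if $V$ has period $iT_j$, then so does $H$. Thus $h\circ\psi_j=H$ defines $h$ on $\Omega_j$.
\end{proof}

\subsection{Alternating the two steps}
We now repeat the two steps, in the manner of the Schwarz alternating method.

\begin{theorem}\label{thm:core}
Let $\Omega$ have half-plane coordinates, and let $5\le\beta\le\infty$. Suppose that $k$ is holomorphic on $\Omega(0,\beta)$ and bounded on $\Omega(0,5)$. Then there are holomorphic functions $f$ on $\{u<\beta\}$ and $h$ on $\Omega$ such that $f=k+h$ on $\Omega(0,\beta)$ and
\[
|f|\le15\|k\|\ \text{ on }\{u\le 5/2\},\qquad |h|\le16\|k\|\max\{1,e^{u-5/2}\}\ \text{ on }\Omega.
\]
\end{theorem}

\begin{proof}
Set $k_0=k$. Given a bounded holomorphic function $k_l$ on $\Omega(0,2a)$, let $R_l$ be the function that Lemma~\ref{lem:step1} assigns to $k_l$. Let $h_l$ be the function that Lemma~\ref{lem:step2} assigns to $v_l=R_l-k_l$, and put $k_{l+1}=h_l-v_l$. Then $k_{l+1}$ is again bounded and holomorphic on $\Omega(0,2a)$, and
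\[
\|k_{l+1}\|\le\lambda\|k_l\|,\qquad \lambda=(\Lambda+2)e^{-5/2}<0.515.
\]
Therefore $f=\sum_{l\ge0}R_l$ converges uniformly on $\{u\le a\}$, where
\[
|f|\le\frac{\Lambda+3}{1-\lambda}\|k\|\le\frac{7.27}{0.485}\|k\|\le15\|k\|.
\]
Lemma~\ref{lem:step1} also shows that $|v_l|\le(\Lambda+4)\|k_l\|$ on $\Omega(0,2a)$. Hence $h=\sum_{l\ge0}h_l$ converges locally uniformly on $\Omega$, and $he^{-u}$ is bounded.

Summing the identities $R_l=k_l-k_{l+1}+h_l$ gives $f=k+h$ on $\Omega(0,a)$. So $k+h$ continues $f$ holomorphically to $\{u<\beta\}$, and $|h|\le16\|k\|$ where $0<u\le a$. Finally, $e^{a-\sigma}h(\psi_j(\sigma))$ is bounded on the half-plane $\Re\sigma\ge a$ and has modulus at most $16\|k\|$ on its boundary. By the maximum principle, the same bound holds in the whole half-plane.
\end{proof}

\section{Using the corrected Faber polynomial to locate a lemniscate}\label{sec:locate}
In this section we prove Theorem~\ref{thm:main}. Let $K$ satisfy (A1), and use the coordinates~\eqref{eq:coordsA1} with $m=n/2$.

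\subsection{Bounding the polynomial on $K$ and on $\Omega$}
We apply Theorem~\ref{thm:core} with $k=\Phi^n$ and $\beta=\infty$. Since $|k|=e^{2u}$, we have $\|k\|=e^5$. We obtain an entire function $p_n=f$ with $|p_n|\le15e^5$ on $K$ and
\begin{equation}\label{eq:close}
|p_n-\Phi^n|\le16e^5\max\{1,t\}\ \text{ on }\Omega,\qquad t=t(z)=e^{(ng(z)-5)/2}.
\end{equation}
As $z\to\infty$, we have $p_n(z)=\Phi^n(z)+\mathcal O(|z|^{n/2})$. By Liouville's theorem, $p_n$ is a polynomial of degree $n$. Since $\max\{1,t\}\le|\Phi|^{n/2}$, this proves~\eqref{eq:main}.

Because $|\Phi^n|=e^5t^2$, the estimate~\eqref{eq:close} also gives
\begin{equation}\label{eq:twosided}
e^5\,t(t-16)\le|p_n|\le e^5\,t(t+16)\qquad\text{wherever } t\ge1.
\end{equation}
If $g\ge12/n$, then $t\ge e^{7/2}>33$. Consequently,
\begin{equation}\label{eq:lower}
|p_n|>561e^5\quad\text{and}\quad|p_n|\ge\tfrac12e^{ng}\qquad\text{on }\{g\ge12/n\}.
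\end{equation}

\subsection{Locating the lemniscate}
The set $X=\{t\le16\}$ is the closed Jordan region bounded by a level curve of $g$, and it contains $K$. By~\eqref{eq:twosided}, all the zeros of $p_n$ lie in $X$. By~\eqref{eq:twosided} and the maximum principle, $|p_n|\le512e^5$ on $X$.

Let $Y=\{|p_n|<520e^5\}$. Then $K\subset X\subset Y$, and $\overline Y\subset\{g<12/n\}$ by~\eqref{eq:lower}. Every component of $Y$ contains a zero of $p_n$ and therefore meets the connected set $X$. So $Y$ is connected, and it is simply connected by the maximum principle. The Riemann--Hurwitz formula now shows that $Y$ contains all $n-1$ critical points of $p_n$. Hence $\partial Y$ contains no critical point, and it is an analytic Jordan curve. Taking $p=p_n/(520e^5)$ in~\eqref{eq:sn} gives $s_n(K)\le12/n$, which completes the proof of Theorem~\ref{thm:main}.\qed

\section{Other cases}\label{sec:other}
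Theorem~\ref{thm:core} allows a general function $k$ and any number of components $\Omega_j$. We use the first freedom for (A2) and the second for (A3).

\subsection{$K$ is a finite union of continua}
The next result removes the factor $(\log\log n)^2$ from~\eqref{eq:previous} in the full generality of~\cite{And18}.

\begin{theorem}\label{thm:finite}
Let $K$ be a union of disjoint continua $K_1,\ldots,K_\nu$ such that $\C\setminus K$ is connected. Then $s_n(K)=\mathcal O(1/n)$ as $n\to\infty$.
\end{theorem}

\begin{proof}
All constants below depend only on $K$. We first need a single-valued substitute for $\Phi^n$, which we obtain by the classical method of adjusting periods (compare~\cite{Widom}). Let $2\pi\alpha_j$ be the period of the harmonic conjugate of $g$ around $K_j$, so that $\sum_j\alpha_j=1$. Choose integers $n_j$ with $\sum_jn_j=n$ and $|n_j-n\alpha_j|\le1$.

The conjugate periods of the real linear combinations of the harmonic measures of $K_1,\ldots,K_\nu$ fill the hyperplane of vectors in $\mathbb R^\nu$ with sum zero~\cite[Ch.~6, Sec.~5]{Ahlfors}. Using a fixed linear right inverse of this period map, we find a combination $b_n$ with periods $2\pi(n_j-n\alpha_j)$ and with $|b_n|\le B$, where $B$ is independent of $n$. All conjugate periods of $ng+b_n$ are multiples of $2\pi$. So there is a holomorphic function $k$ on $\C\setminus K$ with
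\[
|k|=e^{ng+b_n}.
\]

Fix disjoint bounded open neighborhoods $U_j$ of the sets $K_j$, and let $U$ be their union. By the Bernstein--Walsh theorem~\cite[Ch.~IV]{Walsh}, there are $C_0,\delta>0$ such that every bounded holomorphic function $Q$ on $U$ satisfies
\begin{equation}\label{eq:BW}
\min_{\deg q\le n/2}\ \max_K|Q-q|\le C_0e^{-\delta n}\sup_U|Q|.
\end{equation}
Let $g_j$ be the Green function of $\C\setminus K_j$, and note that $g\le g_j$. Put
\[
A=\max_j\sup_Ug_j,\qquad \varepsilon=\min\{1/2,\delta/A\},\qquad M=e^{B+5/\varepsilon}.
\]

Give $\C\setminus K_j$ the coordinates~\eqref{eq:coordsA1} with $m=\varepsilon n$. For large $n$, the set $\{\varepsilon ng_j<5\}$ lies in $U_j$. Then $k$ is holomorphic on $\{0<\varepsilon ng_j<5\}$, and $|k|\le M$ there. Theorem~\ref{thm:core} with $\beta=5$ provides a holomorphic function $h_j$ on $\C\setminus K_j$ such that $f_j=k+h_j$ extends holomorphically across $K_j$, and
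\[
|f_j|\le15M\ \text{ on }K_j,\qquad |h_j|\le16Me^{\varepsilon ng_j}\ \text{ on }\C\setminus K_j.
\]

Define $Q=\sum_{i\ne j}h_i$ on $U_j$. This function is holomorphic on $U$, and $|Q|\le16\nu Me^{\delta n}$. Let $q$ attain the minimum in~\eqref{eq:BW}, and set
\[
p=k+h_1+\cdots+h_\nu-q.
\]
Near $K_j$ we have $p=f_j+Q-q$. Thus $p$ is entire, and $|p|\le C_1$ on $K$, where $C_1=15M+16\nu MC_0$. Since $p-k=\mathcal O(|z|^{n/2})$ at infinity, $p$ is a polynomial of degree $n$.

The function $\log|p-k|-ng/2$ is subharmonic and bounded above on $\C\setminus K$. Its upper limits on $\partial K$ are at most $\log(C_1+e^B)$. By the maximum principle,
\[
|p|\ge e^{ng-B}-(C_1+e^B)e^{ng/2}\qquad\text{on }\C\setminus K.
\]
The right side exceeds $C_1$ as soon as $ng$ exceeds some constant $C_2$. Taking $p/C_1$ in~\eqref{eq:sn} gives $s_n(K)\le C_2/n$ for all large $n$.
\end{proof}

\subsection{$\Omega$ is a union of tracts}
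The Eremenko--Lyubich class $\mathcal B$ consists of the transcendental entire functions whose critical values and finite asymptotic values form a bounded set~\cite{EL}. If $f\in\mathcal B$ and $c$ is large, then the components of $\{|f|>c\}$ are called tracts. On each tract, $f=ce^\tau$ for a conformal map $\tau$ onto $\HH$. The transcendental form of Hilbert's problem is to prescribe the tracts and the maps $\tau$.

We call $(\Omega,\tau)$ a \emph{model} if $\Omega$ is a nonempty union of finitely or infinitely many disjoint simply connected domains $\Omega_j$, the function $\tau$ maps each $\Omega_j$ conformally onto $\HH$, and $\Re\tau$ extends by zero to a continuous function on $\C$. The last condition holds if the domains accumulate only at infinity and $\tau(z)\to\infty$ forces $z\to\infty$, as is assumed in~\cite{Bishop}.

Rempe-Gillen~\cite{Rempe} used Cauchy integrals to approximate $e^\tau$ by a function in $\mathcal B$, with a bounded error. His theorem assumes that there is one tract and that $\tau$ continues to a conformal map onto the larger domain $\{x+iy:x>-14\log^+|y|\}$. Bishop~\cite{Bishop} treated all models, and found $f\in\mathcal B$ and a quasiconformal map $\phi$ of the plane such that $f\circ\phi=e^\tau$ wherever $\Re\tau$ exceeds a given positive constant. The map $\phi$ moves the tracts. The following theorem applies to all models and leaves the tracts in place.

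\begin{theorem}\label{thm:tracts}
Let $0<\theta<1$, $C_\theta=16e^{5/(2\theta)}$, and $L=\log(4C_\theta)/(1-\theta)$. For every model $(\Omega,\tau)$, there is a function $f\in\mathcal B$ such that
\begin{equation}\label{eq:tracts}
|f|\le C_\theta\ \text{ on }\C\setminus\Omega,\qquad |f-e^\tau|\le C_\theta\,|e^\tau|^\theta\ \text{ on }\Omega.
\end{equation}
All critical values and finite asymptotic values of $f$ have modulus at most $e^{L+2}$. The set $\{|f|>e^{L+2}\}$ has exactly one component in each $\Omega_j$, and
\[
\{\Re\tau>L+3\}\subset\{|f|>e^{L+2}\}\subset\{\Re\tau>L+1\}.
\]
\end{theorem}

\begin{proof}
Let $\tau_j$ be the restriction of $\tau$ to $\Omega_j$. The maps $\psi_j(\sigma)=\tau_j^{-1}(\sigma/\theta)$ are half-plane coordinates with $u=\theta\Re\tau$. For $k=e^\tau$, we have $\|k\|=e^{5/(2\theta)}$. Theorem~\ref{thm:core} with $\beta=\infty$ gives an entire function $f$ that satisfies~\eqref{eq:tracts}.

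Write $f(\tau_j^{-1}(\sigma))=e^\sigma(1+\eta(\sigma))$. For $\Re\sigma>L$, we have $|\eta|\le1/4$ and hence $|\log(1+\eta)|\le\log(4/3)<1/2$. Let $\ell(\sigma)=\sigma+\log(1+\eta(\sigma))$. Cauchy's estimate gives $|\ell'-1|<1/2$ on the half-plane $\Re\sigma>L+1$, so $\ell$ is one-to-one there. If $\Re w>L+2$, then Rouch\'e's theorem on the disk $|\sigma-w|\le1/2$ shows that $w$ lies in the image of that half-plane.

Off $\Omega$, and wherever $\Re\tau\le L+1$, the bounds~\eqref{eq:tracts} give $|f|\le\frac54e^{L+1}<e^{L+2}$. It follows that $\{|f|>e^{L+2}\}$ is the union of the domains $\tau_j^{-1}(\ell^{-1}(\{\Re w>L+2\}))$, one for each $j$. On each of them, $f=\exp\circ\,\ell\circ\tau_j$ is a universal covering of $\{|w|>e^{L+2}\}$. Thus $f$ is transcendental and has no critical or finite asymptotic value in that set. The stated inclusions follow from $|\ell(\sigma)-\sigma|<1/2$.
\end{proof}

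In particular,~\eqref{eq:tracts} shows that $\log\max_{|z|=r}|f|=\max_{|z|=r}\Re\tau+o(1)$ as $r\to\infty$. The growth of any model is therefore realized in $\mathcal B$ up to a factor that tends to $1$. The restriction $\theta>0$ cannot be dropped, even if the constant is allowed to depend on the model.

\begin{proposition}\label{prop:sharp}
There is a model $(\Omega,\tau)$ for which no entire function $f$ has both $f$ bounded on $\C\setminus\Omega$ and $f-e^\tau$ bounded on $\Omega$.
\end{proposition}

\begin{proof}
The function $\tau_0(z)=\sinh(\pi(z-5i/2))$ maps the half-strip $\Sigma=\{\Re z>0,\ 2<\Im z<3\}$ conformally onto $\HH$. Let $E=e^{\tau_0}$ on $\Sigma$ and $E=0$ elsewhere. For each real $x$, the half-strips $2^j(\Sigma+x)$, $j\ge0$, with the maps $\tau_0(2^{-j}z-x)$ form a model. Suppose that for every $x$ there is an entire function $f_x$ such that
\[
f_x(z)-\sum_{j\ge0}E(2^{-j}z-x)
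\]
is bounded on $\C$.

Let $d_x(z)=f_x(z)-f_x(z/2)$. Then $d_x(0)=0$, and $d_x(z)-E(z-x)$ is bounded. By Liouville's theorem, $d_x(z)=d_0(z-x)+c_x$ for a constant $c_x$. Since $f_x$ is bounded in the lower half-plane, the telescoping sums $\sum_{j=1}^Nd_x(-2^ji)$ are bounded in $N$, for each $x$. Since $d_0$ is bounded in the lower half-plane, Cauchy's estimate gives $d_0(-2^ji-x)-d_0(-2^ji)=\mathcal O(2^{-j})$. Comparing the sums for $x$ and for $0$, we see that $Nc_x$ is bounded, so $c_x=0$.

Hence $d_0(-x)=d_x(0)=0$ for all real $x$, and $d_0$ vanishes identically. This would make $E$ bounded, which is false. So one of these models has the required property.
\end{proof}

\section{Applications}\label{sec:apps}
We describe two uses of the lower bound~\eqref{eq:lower}, one in complex dynamics and one in numerical linear algebra. In both, $K$ satisfies (A1) and $p_n$ is the polynomial constructed in Section~\ref{sec:locate}.

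\subsection{Julia sets of prescribed shape}
The filled Julia set $\mathcal K(P)$ of a polynomial $P$ is the set of points whose orbits under $P$ are bounded. Lindsey and Younsi~\cite{LY} used Hilbert's theorem to approximate planar sets by filled Julia sets, and rates based on interpolation nodes are given in~\cite{BKS,LY}. Inserting $p_n$ in their rescaling argument gives the rate $1/n$.

\begin{corollary}
Suppose that $\{|z-z_0|\le r\}\subset K\subset\{|z-z_0|\le r'\}$ with $r>0$. For each $n\ge2$, there is a polynomial $P$ of degree $n$ such that
\[
K\subset\mathcal K(P)\subset\left\{g\le\frac{12+\log(r'/r)}{n-1}\right\}.
\]
\end{corollary}

\begin{proof}
Let $P=z_0+rp_n/(15e^5)$. By~\eqref{eq:main}, $P(K)\subset K$, so $K\subset\mathcal K(P)$. Put $s=(12+\log(r'/r))/(n-1)$ and suppose that $g(z)>s$. Then $g(z)>12/n$. Using $g(w)\ge\log(|w-z_0|/r')$ and~\eqref{eq:lower}, we obtain
\[
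g(P(z))\ge ng(z)-\log(30e^5r'/r)\ge ng(z)-(n-1)s.
\]
Thus $g(P(z))-s\ge n(g(z)-s)$, and the orbit of $z$ tends to infinity.
\end{proof}

\subsection{Near-optimal Richardson parameters for shifted linear systems}
Let $A$ be a normal matrix with spectrum in $K$, and suppose that $(A-\omega I)x=b$ is to be solved for many shifts $\omega\in\Omega$. Let $z_1,\ldots,z_n$ be the zeros of $p_n$. Starting from $x^{(0)}=0$, the Richardson iteration
\[
x^{(j)}=x^{(j-1)}+\frac{b-(A-\omega I)x^{(j-1)}}{z_j-\omega},\qquad 1\le j\le n,
\]
has error $x-x^{(n)}=p_n(A)x/p_n(\omega)$. From~\eqref{eq:main} and~\eqref{eq:lower}, we get
\[
\|x-x^{(n)}\|_2\le30e^5\,e^{-ng(\omega)}\|x\|_2\qquad\text{whenever } g(\omega)\ge12/n.
\]
On the other hand, the Bernstein--Walsh inequality gives $\max_K|p|\ge e^{-ng(\omega)}|p(\omega)|$ for every $p\in\mathcal P_n$. So the single list $z_1,\ldots,z_n$ is optimal up to an absolute constant, in the worst case over $A$ and $b$, for all of these shifts at once. Our construction of $p_n$ involves a sequence of best approximation problems, and we make no claim that it is an efficient way to compute the $z_j$.

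\end{document}
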